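# Symplectic hypersurfaces of high self-intersection in symplectic manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

A projective manifold is often determined by a neighbourhood of a single hypersurface, as long as the normal bundle is positive enough. The same rigidity holds for symplectic manifolds of dimension 4, where it comes from positivity of intersections and the adjunction formula. Neither tool controls curves in dimension 6 and above. This paper shows that the rigidity nevertheless persists in every dimension at the level of cohomology, and finds its sharp threshold.

*Unless stated otherwise, manifolds are closed and connected. A hypersurface is a symplectic submanifold of real codimension 2. Gromov–Witten invariants are rational and of genus 0.*

### Curves of high self-intersection

Hartshorne [Ha] proved that a smooth curve of genus $g$ and self-intersection greater than $4g+5$ in an algebraic surface is birationally a section of a ruling. The symplectic counterpart is due to McDuff [M1] for $g=0$ and to Kütle in general.

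**Theorem** ([Kü]). *Let $S$ be an embedded symplectic surface of genus $g$ with $S^2>4g+5$ in a symplectic 4-manifold $X$. If no exceptional sphere is disjoint from $S$, then $X$ is a sphere bundle and $S$ is a section.*

In higher dimensions, Li and Ruan [LR] showed that suitable uniruled hypersurfaces with non-negative normal bundle make the ambient manifold uniruled. Hu and Ruan [HR] showed that a hypersurface $\mathbb{CP}^{n-1}$ of normal degree at least 2 makes it rationally connected. These results produce spheres, but they do not determine the ambient topology. For projective manifolds that is the task of adjunction theory [BS], which rests on Mori's bound $n+1$ for the length of extremal rays [Mo].

### Hypersurfaces of high self-intersection

Call a non-zero homology class a *GW class* if it carries a non-zero primary Gromov–Witten invariant. Let $D$ be a symplectic manifold, and let $h\in H^2(D;\mathbb Z)$ be a positive multiple of its symplectic class. The *slope* of $(D,h)$ is
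$$s=\sup\Big\{\frac{c_1(D)\cdot A}{h\cdot A}\ :\ A\text{ a GW class of }D\Big\}.$$
If $s>0$, the *extremal product* $\circ$ on $H^*(D;\mathbb C)$ is the small quantum product in which one counts only $A=0$ and the classes attaining this supremum, each with weight 1.

We say that $(D,h)$ is *of Mori type* if $s>0$ and the operator $h\,\circ$ has at least two distinct eigenvalues. This is a quantum way of saying that the canonical class is not nef. Examples include projective spaces, Fano hypersurfaces, and products with a small projective space. They also include small blow-ups of **arbitrary** integral symplectic manifolds (Section 1.2).

A symplectic manifold $X$ is *relatively minimal* with respect to a hypersurface $D$ if every GW class $A$ of $X$ with $D\cdot A=0$ satisfies $c_1(X)\cdot A\le0$. This replaces the absence of exceptional spheres in $X\setminus D$.

**Theorem A.** *Let $X$ be a symplectic manifold of dimension $2n\geq4$, relatively minimal with respect to a hypersurface $D$. Suppose that $(D,h)$ is of Mori type, with slope $s$, and that the normal bundle has Chern class $N=kh$ for an integer $k\ge2$. If $k>ns$, then:*

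1. *there is a class $F$ with $D\cdot F=1$, $c_1(X)\cdot F=2$ and $\langle \mathrm{pt}\rangle_F\neq0$;*
2. *the maps $\pi_1(D)\to\pi_1(X)$ and $H^*(X;\mathbb Q)\to H^*(D;\mathbb Q)$ are surjective;*
3. *$b_j(X)=b_j(D)+b_{j-2}(D)$ and $b_j(X\setminus D)=b_j(D)$ for all $j$;*
4. *if no GW class of $X$ satisfies $D\cdot A=c_1(X)\cdot A=0$, there is an isomorphism of graded rings*
$$H^*(X;\mathbb C)\cong H^*(D;\mathbb C)[\xi]/(\xi^2-N\xi),\qquad [D]\mapsto\xi .$$

*More generally, these conclusions hold whenever the numerator of the rational number $1+s/k$ exceeds $n+1$.*

Thus $X$ is cohomologically a sphere bundle over $D$, with fibre class $F$ and section $D$. The bound is optimal for every $n$: the hypersurface of degree $n$ in $\mathbb{CP}^n$ has $k=ns$.

The proof does not break curves. By the quantum Lefschetz theorem [CG], the quantum connection of $D$ is related to that of $X$ by a Laplace transform. (For another use of such transforms in symplectic topology, see [PS].) The spheres in $D$ give the first connection a fractional grading, while relative minimality makes the grading of the second integral. This mismatch yields divisibility relations for an irregular differential equation, and from them we recover Mori's bound $n+1$.

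### Symplectic fillings

Let $Y_k$ be the prequantization circle bundle over $D$ of class $kh$. Collapsing the boundary circles of a strong filling $W$ of $Y_k$ gives a pair $(X,D)$ as above. We call $W$ *minimal* if this pair is relatively minimal. Liouville fillings are minimal. So is every filling on which $\omega$ or $c_1$ vanishes on spheres.

**Theorem B.** *Let $(D,h)$ be of Mori type, of dimension $2n-2$ and slope $s$. Let $k\geq2$ satisfy $k>ns$, and let $W$ be a minimal strong filling of $Y_k$. Then $\pi_1(Y_k)\to\pi_1(W)$ is surjective and $W$ has the Betti numbers of $D$. If $W$ is symplectically aspherical, then $H^*(W;\mathbb C)\cong H^*(D;\mathbb C)$ as graded rings. For $n\ge3$, the contact manifold $Y_k$ is not Stein fillable.*

For $D=\mathbb{CP}^{n-1}$, the manifold $Y_k$ is the lens space $S^{2n-1}/\mathbb Z_k$ with weights $(1,\dots,1)$. Its minimal fillings were classified by McDuff [M1] for $n=2$. Its aspherical fillings for $k=1$ are described by the Eliashberg–Floer–McDuff theorem [M2]. Zhou [Z1, Z2] excluded Liouville fillings for many terminal cases $1<k<n$. Further restrictions on fillings and related rigidity results can be found in [GN, PP, Z3]. We treat the whole range $k>n$.

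**Theorem C.** *Let $k>n\ge2$ and $(n,k)\ne(2,4)$. Every minimal strong filling of $S^{2n-1}/\mathbb Z_k$ is simply connected and has the rational homology of $\mathbb{CP}^{n-1}$.*

The disc bundle in $\mathcal O(-k)$ is such a filling. The excluded case is McDuff's second filling of $L(4,1)$, the complement of a conic. It therefore has no counterpart with $k>n\ge3$.

### Organisation of the paper

Section 1 collects preliminaries and states the form of the quantum Lefschetz theorem that we use. Section 2 proves Theorem A and discusses its optimality. Section 3 deduces Theorems B and C. The appendix derives the statement of Section 1 from the theorem of Coates and Givental.

## 1. Symplectic hypersurfaces and quantum cohomology

Throughout, $i:D\to X$ is a hypersurface with $N=kh$ and $k\ge2$. We also write $D$ for its Poincaré dual. Gromov–Witten invariants are defined by virtual fundamental classes [FO, LT]. See [Hi] for the standard axioms, including those for descendants.

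### 1.1 Adapted almost complex structures

Identify a neighbourhood of $D$ with a disc bundle in the normal bundle, equipped with a Hermitian connection. A tame almost complex structure $J$ is *adapted* if near $D$ it is the sum of the complex structure of the fibres and the horizontal lift of a compatible structure on $D$. Such structures exist by the symplectic neighbourhood theorem. We fix one.

**Lemma 1.1.** *Let $u$ be a stable map of genus 0 in a class $A\ne0$. Then $D\cdot A\geq0$. If $D\cdot A=0$, then $u$ avoids $D$. If $D\cdot A=1$ and $u$ has no marked points, then $u^{-1}(D)$ is a single smooth point, at which $u$ is transverse to $D$.*

*Proof.* A non-constant component in $D$ contributes at least $k\ge2$ to $D\cdot A$. A component not contained in $D$ meets it positively. In the unmarked case, a maximal tree of constant components is attached to at least three non-constant ones, so it cannot lie in $D$ when $D\cdot A=1$. ∎

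### 1.2 Manifolds of Mori type

For a fixed tame almost complex structure, the Chern number of a curve is bounded by a constant times its area. So the slope is finite. For a manifold of Mori type it is attained, hence rational.

**Example 1.2.**

1. If $c_1(D)$ is a positive multiple of $h$, then $\circ$ is the usual quantum product. For $\mathbb{CP}^{n-1}$ we have $s=n$ and $h^{\circ n}=1$. For a hypersurface of degree $d\le n$ in $\mathbb{CP}^n$, $n\geq3$, we have $s=n+1-d$. By [Gi], the minimal polynomial of $h\,\circ$ is $x^{d-1}(x^{s}-d^d)$ if $d<n$, and $(x+n!)^{n-1}(x+n!-n^n)$ if $d=n$. All these manifolds are of Mori type.

2. Let $Z$ be any symplectic manifold with integral symplectic class $h_Z$. Take $D=Z\times\mathbb{CP}^m$ and $h=lh_Z+H$, where $H$ is the hyperplane class. For $l$ large, $s=m+1$ and only classes in the second factor attain it. The eigenvalues of $h\,\circ$ are the $(m+1)$-th roots of unity.

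3. Let $D$ be the blow-up at a point of such a $Z$, of dimension $2m\geq4$, and let $h=lh_Z-E$. Use a structure for which the blow-down is pseudoholomorphic. Since $(m-1)h-c_1(D)=(m-1)lh_Z-c_1(Z)$, for $l$ large we have $s=m-1$, attained only by curves in $E$. The operator $h_Z\,\circ$ is nilpotent, and $(-E)\,\circ$ has minimal polynomial $x^2(x^{m-1}+1)$. So $(D,h)$ is of Mori type.

### 1.3 The quantum Lefschetz theorem

Let $K$ be the algebraically closed Novikov field of series $\sum a_jT^{r_j}$, with $a_j\in\mathbb C$ and real exponents $r_j\to\infty$. Write $[\omega|_D]=\kappa N$. We count a class $A$ of $X$ with the factor $T^{\omega(A)-\kappa D\cdot A}q^{D\cdot A}$, and a class $A$ of $D$ with the factor $t^{N\cdot A}$. Put
$$H_X=H^*(X;K),\quad H_D=H^*(D;K),\quad M_X=H_X[z][[q]],\quad M_D=H_D[z][[t]].$$
Let $\mu$ act by $p$ on $H^{2p}$, where $p\in\frac12\mathbb Z$. With $*$ the small quantum product of $X$, define on $M_X[z^{-1}]$
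$$\theta=zq\partial_q+D*,\qquad \Gamma=z\partial_z+\mu-z^{-1}c_1(X)* .$$
For $\tau\in tH_D^{\rm ev}[[t]]$, let $*_\tau$ be the big quantum product of $D$ at $\tau$. Set
$$\lambda=N+t\partial_t\tau,\qquad \mathcal E=c_1(D)+(1-\mu)\tau,$$
and define on $M_D[z^{-1}]$
$$\theta=zt\partial_t+\lambda*_\tau,\qquad\Gamma=z\partial_z+\mu-z^{-1}\mathcal E*_\tau,\qquad q=\theta t .$$
In the last formula one first multiplies by $t$ and then applies $\theta$.

**Proposition 1.3** (quantum Lefschetz). *There are a series $\tau$ and a $K[z]$-linear, parity preserving map $\Phi:M_X\to M_D$ such that:*

1. *$\Phi\theta=\theta\Phi$, $\ \Phi q=q\Phi$ and $\ \Phi(\Gamma+z^{-1}\theta)=\Gamma\Phi$;*
2. *$\Phi(f)|_{t=0}=i^*(f|_{q=0})$;*
3. *the component $\tau^0$ of $\tau$ in $H^0(D)$ equals $t\sum_{D\cdot F=1}\langle\mathrm{pt}\rangle_F\,T^{\omega(F)-\kappa}+O(t^2)$;*
4. *the map $\varphi(\alpha)=(\Phi(1)|_{z=0})^{-1}*_\tau\Phi(\alpha)|_{z=0}$ is a ring homomorphism $(H_X[[q]],*)\to(H_D[[t]],*_\tau)$, with $\varphi(D)=\lambda$ and $\varphi(q)=t\lambda$.*

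This is a reformulation of [CG], and the details are in the appendix. We extend $\Phi$ by inverting $z$.

**Lemma 1.4.** *If $\Phi(f)$ is divisible by $t$, then $\Phi(f)=t\Phi(f')$ for some $f'$.*

*Proof.* Let $f_0=f|_{q=0}$, so that $i^*f_0=0$. By the divisor axiom, $(\theta f)|_{q=0}=D\cup f_0=i_*i^*f_0=0$. Hence $\theta f=qf'$ for some $f'$, and $\theta\Phi(f)=\theta t\Phi(f')$. Now $\theta$ is injective on multiples of $t$, because it acts on a lowest order term $t^dv$ by the invertible operator $dz+N$. ∎

## 2. Hypersurfaces of high self-intersection

In this section $X$ is relatively minimal and $(D,h)$ has slope $s>0$. Write $*_0$ for the product $*$ at $q=0$. Relative minimality is used only through the following consequence:
$$H^{j}(X)*_0H^{j'}(X)\subset H^{\ge j+j'}(X).\tag{1}$$

### 2.1 Comparing the two gradings

Put
$$\nu=\min(k/s,\ \operatorname{ord}_t\tau^0)=a/b,$$
with $a,b$ coprime positive integers. For $\beta\in H^{2p}(D)$, give $t^dz^j\beta$ the *weight* $d+\nu(j+p)$. Every non-zero $v\in M_D[z^{-1}]$ has a part of lowest weight, its *initial part* $\operatorname{in}(v)\in H_D[z^{\pm1},t]$.

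Write $\tau=\sum\tau_{j,p}t^j$ with $\tau_{j,p}\in H^{2p}(D)$. By the dimension formula, a term of $*_\tau$ in a class $A$ exceeds the total weight of its two inputs by
$$(N-\nu c_1(D))\cdot A+\sum(j+\nu p-\nu),$$
where the sum runs over the insertions of $\tau$. Only $p\ge1$ occurs, by the fundamental class axiom, so each insertion contributes positively. The first summand is non-negative because $\nu\le k/s$.

Hence $*_\tau$ respects the weight filtration. Its initial part $\star$ is the cup product if $\nu<k/s$. If $\nu=k/s$, it is the extremal product with the factors $t^{N\cdot A}$ inserted. The initial parts of $\lambda$, $\theta$ and $q$ are
$$\lambda_0=N+ct^\nu,\qquad\theta_0=zt\partial_t+\lambda_0\star,\qquad q_0=\theta_0t,$$
where $c\neq0$ exactly when $\nu=\operatorname{ord}_t\tau^0$. As in Lemma 1.4, $q_0$ is injective. Therefore $\operatorname{in}(qv)=q_0\operatorname{in}(v)$.

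Define
$$G=\nu\Gamma+z^{-1}\theta\ \text{ on }M_D[z^{-1}],\qquad G=\nu\Gamma+(\nu+1)z^{-1}\theta\ \text{ on }M_X[z^{-1}].$$
Then $\Phi G=G\Phi$. Also, $G$ preserves the multiples of $t$ in the first space and the multiples of $q$ in the second.

**Lemma 2.1.**

1. *On $M_D[z^{-1}]$, the operator $G$ preserves the weight filtration. On the graded piece of weight $w$ it satisfies $(G-w)^n=0$.*
2. *Let $\alpha\in H^{2p}(X)$. Modulo $q$, the element $z^j\alpha$ is annihilated by a non-zero polynomial in $G$ whose roots lie in $\nu(j+p+\mathbb Z_{\ge0})$.*

*Proof.* On $M_D[z^{-1}]$ we have $G=t\partial_t+\nu(z\partial_z+\mu)+z^{-1}(\lambda-\nu\mathcal E)*_\tau$, and
$$\lambda-\nu\mathcal E=N-\nu c_1(D)+\sum(j+\nu p-\nu)\tau_{j,p}t^j.$$
Every non-zero term of the last sum has weight greater than $\nu$. The class $N-\nu c_1(D)$ vanishes on all curves counted by $\star$, so by the divisor axiom it acts by cup product. Thus $G-w$ acts on the piece of weight $w$ as $z^{-1}(N-\nu c_1(D))\cup$. The $n$-th power of this operator is zero, since $\dim D=2n-2$.

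On $M_X[z^{-1}]$ modulo $q$ we have
$$G=\nu(z\partial_z+\mu)+z^{-1}\big((\nu+1)D-\nu c_1(X)\big)*_0 .$$
By (1), the second term strictly increases the cohomological degree and changes $j+p$ by non-negative integers. So $z^j\alpha$ lies in a finite-dimensional invariant subspace on which $G$ is triangular, with diagonal entries as stated. ∎

**Lemma 2.2.** *Let $f\in M_X[z^{-1}]$, and let $u=\operatorname{in}\Phi(f)$ have weight $w$.*

1. *If $t$ divides $u$, then $u=t\operatorname{in}\Phi(f')$ for some $f'$.*
2. *Suppose that $q$ divides $g(G)f$ for a polynomial $g$ with $g(w)\ne0$. Then $u=q_0\operatorname{in}\Phi(f')$ for some $f'$. In particular, this holds if $f$ is even and $w\notin\nu\mathbb Z$.*

*In both cases $f'$ can be taken even if $f$ is.*

*Proof.* A polynomial $g$ with $g(w)\ne0$ has a multiple $\tilde g$ congruent to 1 modulo $(x-w)^n$. By Lemma 2.1(1), replacing $f$ by $\tilde g(G)f$ does not change $u$. This proves the first assertion of (2), and the second follows from Lemma 2.1(2).

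For (1), the element $\Phi(f)|_{t=0}\in H_D[z^{\pm1}]$ involves finitely many weights, all greater than $w$. At $t=0$ the operator $G$ is the weight plus a nilpotent operator preserving weights. So this element is annihilated by some $g(G)$ with $g(w)\ne0$. After the replacement above, $t$ divides $\Phi(f)$, and Lemma 1.4 applies. ∎

### 2.2 The length bound

Put $y=t^a$ and $V=H_D^{\rm ev}[y]$. An integer lies in $\nu\mathbb Z$ exactly when it is divisible by $a$. Setting $z=1$ therefore identifies $V$ with the even part of each graded piece whose weight lies in $\nu\mathbb Z$. The operators $\theta_0$ and $q_0^a$ become
$$\vartheta=ay\partial_y+\lambda_0\star,\qquad Q=\vartheta(\vartheta-1)\cdots(\vartheta-a+1)\,y .$$
Here we used $t\vartheta=(\vartheta-1)t$. Give $y^l\beta$, for $\beta\in H^{2p}(D)$, the *total degree* $lb+p$. Then $\lambda_0\star$ is homogeneous of total degree 1.

Let $P\subset V$ be the space of weight 0 parts of the elements $\Phi(f)$, where $f$ is even and $\Phi(f)$ has no terms of negative weight. It contains $1=\operatorname{in}\Phi(1)$. Since $z$ is invertible, $P$ is stable under $\vartheta$ and $Q$. Finally, set
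$$\Pi_m(x)=\prod_{0<l<am,\ a\nmid l}(x-l),$$
a polynomial of degree $(a-1)m$.

**Lemma 2.3.** *If $u\in P\cap y^jV$ and $m\le j$, then $u\in\Pi_m(\vartheta)\,y^jV$.*

*Proof.* We may assume $u\neq0$ and $m\geq1$. By Lemma 2.2(1), $u=tu_1$, where $u_1$ is an initial part of weight $-1$. None of $-1,\dots,-(a-1)$ lies in $\nu\mathbb Z$, and $q_0$ has weight $\nu+1$. So Lemma 2.2(2) applies $a-1$ times and gives
$$u=t(\vartheta t)^{a-1}u'=\Pi_1(\vartheta)\,yu',\qquad u'\in P.$$
For $a\nmid l$, the operator $\vartheta-l$ preserves the order of vanishing at $y=0$, because it acts on a lowest term $y^d\beta$ by $ad-l+N$. Hence $u'\in y^{j-1}V$. Repeat the argument $m$ times, using $y\vartheta=(\vartheta-a)y$. ∎

The next proposition is the heart of the proof. Let $r=\dim H_D^{\rm ev}$. Let $\ell$ be the number of distinct non-zero values $\chi^b$, where $\chi$ runs over the eigenvalues of $\lambda_0\star$ at $t=1$.

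**Proposition 2.4.**

1. *If $\lambda_0\star$ is injective, then $a=1$.*
2. *If $\ell\ge1$, then $a+b-1\le\min(n,\ r/\ell)$.*

*Proof.* Since $N^n=0$, we have
$$(\vartheta-ad)^n\,y^dV\subset y^{d+1}V.\tag{2}$$

(1) Suppose $a\ge2$. By (2) and Lemma 2.3, $\vartheta^n1\in(\vartheta-1)V$. As $\vartheta-1$ divides $\vartheta^n-1$, it follows that $1\in(\vartheta-1)V$. But if $\lambda_0\star$ is injective, $\vartheta-1$ raises the total degree of every non-zero element by exactly 1. This is a contradiction.

(2) We first show that the elements $\vartheta^dQ^l1$, for $d\geq0$ and $0\le l<\ell$, are linearly independent. Such an element has total degree at most $d+l(a+b)$, and its part of that degree is $\lambda_0^{d+al}y^l$. A non-trivial relation would give, in its highest degree $e$, a relation
$$\sum_{l<\ell}\gamma_l\,\lambda_0^{e-lb}y^l=0$$
with some $\gamma_l\ne0$. Then $\sum\gamma_l\chi^{-lb}=0$ for every non-zero eigenvalue $\chi$. This is impossible, because a non-zero polynomial of degree less than $\ell$ cannot have $\ell$ roots.

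Let $\rho=\min(n,r/\ell)$. For every $j$ there is a non-zero element
$$u_j=\sum_{l<\ell}g_l(\vartheta)Q^l1\ \in\ P\cap y^jV,\qquad\deg g_l\le\rho j.\tag{3}$$
If $\rho=n$, take $u_j=\prod_{0\le d<j}(\vartheta-ad)^n1$ and use (2). If $\rho=r/\ell$, divisibility by $y^j$ imposes $rj$ linear conditions on more than $rj$ coefficients.

We now estimate the degree of $u_j$ at $y=\infty$. By the Levelt–Turrittin theorem [Le], over a finite extension of $K((y^{-1}))$ there is a basis in which
$$\vartheta=ay\partial_y+\bigoplus_B\big(p_B(y)\operatorname{Id}+C_B\big).$$
Here each $C_B$ is a constant matrix, and each $p_B$ is a polynomial without constant term in a root of $y$. Let $\sigma_B$ be the degree of $p_B$ in $y$, with $\sigma_B=0$ if $p_B=0$. Let $\delta_B(v)$ be the largest exponent of $y$ in the block $B$ of a vector $v$.

There is a constant $C$ such that $\max_B\delta_B(v)$ differs by at most $C$ from the $y$-degree of $v$ in the original basis. Since $\vartheta$ raises the total degree by at most 1, the operator $\vartheta^d$ raises the $y$-degree by at most $d/b+O(1)$. Hence
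$$0\le\sigma_B\le1/b.$$
For an integer $l$, the operator $\vartheta-l$ raises $\delta_B(v)$ by at most $\sigma_B$. It raises it by exactly $\sigma_B$, unless $\sigma_B=0$ and $l-a\delta_B(v)$ is an eigenvalue of $C_B$.

Fix an integer $j_0\geq C$ such that $a(j_0-C)$ bounds the absolute values of all rational eigenvalues of the $C_B$. By Lemma 2.3,
$$u_{m+j_0}=\Pi_m(\vartheta)v,\qquad 0\ne v\in y^{m+j_0}V.$$
Some block $B$ has $\delta_B(v)\ge m+j_0-C$. All roots of $\Pi_m$ are smaller than $am$, so the exceptional case does not occur in this block. Comparing with (3), we get
$$m+(a-1)m\,\sigma_B\ \le\ \delta_B(u_{m+j_0})\ \le\ \rho(m+j_0)\,\sigma_B+O(1).$$
One block occurs for infinitely many $m$. Dividing by $m$ and passing to the limit gives $(\rho-a+1)\sigma_B\ge1$. Since $\sigma_B\le1/b$, we conclude that $\rho-a+1\ge b$. ∎

**Corollary 2.5.** *If $\nu<k/s$, then $\nu=1$. If $\nu=k/s$ and $(D,h)$ is of Mori type, then the numerator of $1+s/k$ is at most $n+1$.*

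*Proof.* In the first case $\nu$ is an integer, $\star$ is the cup product, and $\lambda_0=N+ct^\nu$ with $c\ne0$. So $\lambda_0\star$ is injective and Proposition 2.4(1) applies.

In the second case, $\lambda_0\star$ at $t=1$ is $kh\circ{}+c$. It has two distinct eigenvalues, so $\ell\ge1$. Proposition 2.4(2) gives $a+b\le n+1$, and $1+s/k=(a+b)/a$. ∎

### 2.3 The hypersurface is a section

**Proposition 2.6.** *If $\nu<k/s$, then conclusions (1)–(4) of Theorem A hold.*

*Proof.* By Corollary 2.5, $\nu=\operatorname{ord}_t\tau^0=1$.

*Step 1: the fibres.* By Proposition 1.3(3), some class $F$ satisfies $D\cdot F=1$ and $\langle\mathrm{pt}\rangle_F\ne0$. The dimension formula gives $c_1(X)\cdot F=2$.

Let $\mathcal U\to\mathcal M$ be the universal curve over the space of unmarked stable maps in class $F$, with evaluation map $\mathrm{ev}:\mathcal U\to X$. By Lemma 1.1, $\mathrm{ev}^{-1}(D)$ is a section along which the curves are transverse to $D$. It defines a map $\varepsilon:\mathcal M\to D$.

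Let $\hat X\to X$ be the cover associated with the image of $\pi_1(D)$, and let $\hat D$ be the distinguished lift of $D$. Each curve is simply connected, so it lifts uniquely with its intersection point in $\hat D$. This defines a lift $\mathcal U\to\hat X$ of $\mathrm{ev}$. It is surjective, because $\mathrm{ev}_*[\mathcal U]^{\rm vir}=\langle\mathrm{pt}\rangle_F[X]\neq0$. But its image meets the preimage of $D$ only in $\hat D$. So the cover is trivial, and $\pi_1(D)\to\pi_1(X)$ is surjective.

By transversality, the integral of $\mathrm{ev}^*i_*\beta$ along the fibres of $\mathcal U\to\mathcal M$ is $\varepsilon^*\beta$. Virtual classes are compatible with forgetting marked points, so
$$\langle i_*\beta,i_*\beta'\rangle_F=\int_{[\mathcal M]^{\rm vir}}\varepsilon^*(\beta\cup\beta')=\langle\mathrm{pt}\rangle_F\int_D\beta\cup\beta'.$$
Hence $i_*$ is injective. By duality, $i^*$ is surjective.

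*Step 2: $\varphi$ is surjective.* Let $R=(H_D[[t]],*_\tau)$. Its associated graded ring is $H_D[t]$ with the cup product, in which $\lambda_0=N+ct$ is not a zero divisor. So $\lambda$ is not a zero divisor, and
$$\operatorname{gr}(R/t\lambda R)=H_D[t]/\big(t(N+ct)\big)=H_D\oplus tH_D.\tag{4}$$
In particular $t^{n+1}\in t\lambda R$, and $R$ is a finite free $K[[q]]$-module with $q$ acting as $t\lambda$.

Let $O$ be the image of $\varphi$. If $\varphi(\alpha)\in tR$, the argument of Lemma 1.4 and cancellation of $\lambda$ give
$$D*\alpha=q\alpha',\qquad\varphi(\alpha)=t\varphi(\alpha').\tag{5}$$
Thus $O\cap tR\subset tO$.

By Step 1, $O+tR=R$. Hence $O[t]+qR=R$, and $O[t]=R$ by Nakayama's lemma. The finite-dimensional $K((q))$-algebra $O[q^{-1}]$ contains $\lambda$, which is not a zero divisor. So it contains $t=q\lambda^{-1}$ and equals $R[q^{-1}]$. Therefore $O$ contains $q^mR\supset t^{m(n+1)}R$ for some $m$. Dividing repeatedly by $t$ shows that $O=R$.

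*Step 3: $\varphi$ is injective.* By (1), $H^{>0}(X)$ is a nilpotent ideal for $*_0$. Choose an even element $\tilde t$ with $\varphi(\tilde t)=t$. By (5), $D*\tilde t=q\beta$ with $\varphi(\beta)=1$. The $H^0$-component of $\beta|_{q=0}$ is 1, so $\beta$ is invertible. Replacing $\tilde t$ by $\tilde t*\beta^{-1}$, we may assume that $D*\tilde t=q$.

If $\varphi(\alpha)=0$, then (5) gives $D*\alpha=q\alpha'$ with $\varphi(\alpha')=0$. Multiplying by $\tilde t$ yields $\alpha=\tilde t*\alpha'$. So $\alpha$ is divisible by every power of $\tilde t$. As $\tilde t$ is nilpotent modulo $q$, we get $\alpha=0$.

*Step 4: the gradings agree.* We now have a ring isomorphism $(H_X,*_0)\to R/t\lambda R$. We claim that it sends each $\alpha\in H^{2p}(X)$ to an element of weight at least $p$.

Let $f\in\alpha+qM_X$, and suppose that $u=\operatorname{in}\Phi(f)$ has weight less than $p$. By Lemmas 2.1(2) and 2.2(2), $u=q_0u'$ for a homogeneous $u'$. Modulo $z$, the operator $q_0$ is multiplication by $t(N+ct)$, which is injective. So $u'$ has no negative powers of $z$. By Step 2, $\Phi$ is surjective modulo each power of $z$, and hence $u'=\operatorname{in}\Phi(f')$ for some $f'\in M_X$. Replacing $f$ by $f-qf'$ increases the weight. After finitely many steps the weight is at least $p$. Setting $z=0$ proves the claim.

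The degree filtration is thus contained in the weight filtration. By Poincaré duality on $X$ and on $D$, together with (4), the graded dimensions of both filtrations are symmetric about $p=n/2$. So the sum of the dimensions of the filtration steps, over $p\in\frac12\mathbb Z_{>0}$, is the same for both. The two filtrations therefore coincide, and
$$\operatorname{gr}(H_X,*_0)\cong H_D[\xi]/(\xi^2-N\xi),\qquad D\mapsto\xi=N+ct.$$

This gives the Betti numbers of $X$. Those of $X\setminus D$ follow from the Gysin sequence and the injectivity of $i_*$. The product on the left counts only classes with $D\cdot A=c_1(X)\cdot A=0$, so under the hypothesis of conclusion (4) it is the cup product. Finally, finite-dimensional graded complex algebras with a marked element that are isomorphic over $K$ are isomorphic over $\mathbb C$, by the Nullstellensatz. ∎

*Proof of Theorem A.* If $k>ns$, write $k/s=a'/b'$ in lowest terms. Then $a'>nb'$, so the numerator $a'+b'$ of $1+s/k$ exceeds $n+1$. Whenever it does, Corollary 2.5 gives $\nu<k/s$, and Proposition 2.6 applies. ∎

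### 2.4 Comments on Theorem A and its proof

For $n\geq3$, a hypersurface of degree $n$ in $\mathbb{CP}^n$ is of Mori type, with $s=1$ and $k=n$, by Example 1.2. The conic in $\mathbb{CP}^2$ has $s=2$ and $k=4$. In each case the pair is relatively minimal, $k=ns$, and no class meets $D$ once. So the inequality $k>ns$ cannot be weakened in any dimension.

The theorem has two limitations compared with its four-dimensional model. It determines cohomology in characteristic zero and not the diffeomorphism type. It also needs spheres in $D$, so for $n=2$ it concerns only the case $g=0$ of Kütle's theorem. In higher dimensions, Example 1.2(3) shows that the hypothesis places no restriction on the fundamental group of $D$.

## 3. Application to the classification of symplectic fillings

Let $W$ be a strong filling of $Y_k$. After attaching a piece of the symplectization, we may assume that the contact form on the boundary is a multiple of the connection form. Collapsing the Reeb orbits gives a closed symplectic manifold $X$. It contains $D$ as a hypersurface with $N=kh$, and $X\setminus D$ is the interior of $W$.

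By Lemma 1.1, a GW class with $D\cdot A=0$ is represented by pseudoholomorphic spheres in $W$. So $W$ is minimal if $\omega$ or $c_1$ vanishes on $\pi_2(W)$. The negative disc bundle over a monotone $D$ is minimal for $k\geq s$, since its pseudoholomorphic spheres have Chern number $(s-k)\,h\cdot A\le0$.

*Proof of Theorem B.* Theorem A gives the Betti numbers. A stable map in class $F$ shows that the meridian of $D$ bounds a disc in $W$, so $\pi_1(W)=\pi_1(X)$. The maps $\pi_1(Y_k)\to\pi_1(D)\to\pi_1(X)$ are both surjective.

If $W$ is symplectically aspherical, Theorem A(4) applies. Since $i_*$ is injective and $i^*$ is surjective, the Gysin sequence gives
$$H^*(W;\mathbb C)=H^*(X;\mathbb C)/(D)\cong H^*(D;\mathbb C).$$
A Stein filling would be minimal and would have no cohomology above degree $n$. This contradicts $b_{2n-2}(W)=1$ when $n\ge3$. ∎

*Proof of Theorem C.* Here $D=\mathbb{CP}^{n-1}$ and $s=r=n$. Suppose that $\nu=k/n$. Since $k>n$, we have $a\ge2$. At $t=1$, the eigenvalues of $\lambda_0\star$ are the $n$ distinct numbers $k\zeta+c$ with $\zeta^n=1$. By Proposition 2.4(1), one of them vanishes. So $c\ne0$, which forces $\nu$ to be an integer. Thus $b=1$ and $\ell=n-1$, and Proposition 2.4(2) gives
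$$2\le a\le\frac n{n-1}.$$
Then $n=a=2$ and $k=4$, which is excluded.

Hence $\nu<k/n$, and Proposition 2.6 applies. It gives the Betti numbers of $W$. As above, $\pi_1(W)=\pi_1(X)$, which is a quotient of the trivial group $\pi_1(D)$. ∎

## Appendix. The quantum Lefschetz theorem for a symplectic hypersurface

For $Z=X$ or $D$, take dual bases $e_j,e^j$ of $H^*(Z)$ and a formal parameter $\eta\in H^*(Z)$. Put
$$\mathcal S^Z_\eta(\alpha)=\alpha+\sum_{A,m,j}\frac1{m!}\Big\langle\alpha,\underbrace{\eta,\dots,\eta}_m,\frac{e_j}{z-\psi}\Big\rangle_Ae^j,$$
where the Novikov factor of $A$ is understood and unstable terms are omitted. The topological recursion relation gives
$$z\partial_\beta\mathcal S_\eta(\alpha)=\mathcal S_\eta(\beta*_\eta\alpha).\tag{6}$$
Together with the divisor and dimension axioms, it implies that $\mathcal S=\mathcal S^X_0$ and $\mathcal S=\mathcal S^D_\tau$ satisfy
$$\mathcal S\theta=\theta^{\rm cl}\mathcal S,\qquad\mathcal S\Gamma=\Gamma^{\rm cl}\mathcal S.\tag{7}$$
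The classical operators are obtained by replacing $D*$, $c_1(X)*$, $\lambda*_\tau$ and $\mathcal E*_\tau$ with cup product by $D$, $c_1(X)$, $N$ and $c_1(D)$ respectively.

Let $L$ be the line bundle on $X$ with Chern class $D$. Near $D$ it is the pull-back of the normal bundle, whose tautological section $f_D$ is holomorphic for the adapted structure. Extend $f_D$ by a nowhere vanishing section, declared holomorphic. For a stable map $u$ of genus 0, the bundle $u^*L$ has non-negative degree on each component, so $H^1(u^*L)=0$. The spaces $H^0(u^*L)$ form an orbibundle $\mathcal H$. Let $\mathcal H'$ be the subbundle of sections vanishing at the last marked point. Inserting its Euler class in the definition of $\mathcal S^X_\eta$ defines $\mathcal S^{\rm tw}_\eta$.

**Theorem** (Coates–Givental [CG, Theorem 2, Corollary 5 and §9]). *Let $\mathcal S^X_\eta(\alpha)_A$ be the term of class $A$. There is a formal change of parameter $\eta\mapsto\eta'$ such that, for every $\alpha$,*
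$$\sum_A\ \prod_{j=1}^{D\cdot A}(D+jz)\ \mathcal S^X_\eta(\alpha)_A=\mathcal S^{\rm tw}_{\eta'}(\alpha'),$$
*where $\alpha'$ involves only non-negative powers of $z$.*

This is the non-equivariant limit of their statement that the derivatives of the hypergeometric modification are tangent to the twisted cone. It is a formal consequence of the quantum Riemann–Roch theorem. The paper [CG] asserts these results for almost Kähler manifolds and writes the proofs for projective ones. For quantum Riemann–Roch in the symplectic setting, see [Co] and [Ca, Appendix A].

The next lemma is the usual functoriality of virtual classes. See [Zi] for comparisons of this kind in the symplectic category.

**Lemma A.1.** *After renaming $q$ as $t$, we have $i^*\mathcal S^{\rm tw}_\eta(\alpha)=\mathcal S^D_{i^*\eta}(i^*\alpha)$.*

*Proof.* Pairing the left side with $\beta\in H^*(D)$ inserts $e(\mathcal H')\,\mathrm{ev}^*(i_*\beta)$ at the last marked point. The Thom class of $D$ is the Euler class of $L$ localized by $f_D$, and $\mathcal H/\mathcal H'=\mathrm{ev}^*L$. So this insertion is the product of $\mathrm{ev}^*\beta$ with the Euler class of $\mathcal H$ localized by the section $u\mapsto u^*f_D$. That section vanishes exactly on the stable maps into $D$.

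Near this locus, a stable map into $X$ consists of a stable map into $D$ and a small holomorphic section of the pulled back normal bundle. The normal direction is unobstructed, so the horizontal lifts of obstruction spaces for $D$ serve as obstruction spaces for $X$. With this choice, each thickened moduli space for $X$ is a neighbourhood of the zero section in $\mathcal H$ over the one for $D$. The obstruction bundle and its section are pulled back, and $u^*f_D$ is the tautological section. The Thom isomorphism now gives the integral against the virtual class for $D$. ∎

*Proof of Proposition 1.3.* Define the Laplace transform
$$\mathcal L(q^d\alpha)=t^d\prod_{j=1}^d(N+jz)\,i^*\alpha .$$
The theorem and Lemma A.1 give $\tau(\eta)$ and a map $\Phi_\eta$, without negative powers of $z$, such that
$$\mathcal L\,\mathcal S^X_\eta=\mathcal S^D_{\tau(\eta)}\,\Phi_\eta.\tag{8}$$
Since $\mathcal S=1+O(z^{-1})$, the coefficient of $t^d$ in $\Phi_\eta(\alpha)$ has degree at most $d$ in $z$ for $\alpha\in H_X$. Put $\tau=\tau(0)$ and $\Phi=\Phi_0$.

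Using $c_1(D)=i^*c_1(X)-N$, one checks on monomials that
$$\mathcal L\theta^{\rm cl}=\theta^{\rm cl}\mathcal L,\qquad\mathcal Lq=\theta^{\rm cl}t\mathcal L,\qquad\mathcal L(\Gamma^{\rm cl}+z^{-1}\theta^{\rm cl})=\Gamma^{\rm cl}\mathcal L .$$
With (7) and (8), this proves part (1).

Non-constant curves with $D\cdot A=0$ avoid $D$. So at $t=0$ and $\eta=0$, equation (8) reads $i^*=e^{\tau/z}\Phi$. As $\Phi$ has no negative powers of $z$, this gives $\tau|_{t=0}=0$ and part (2).

Curves in $D$ contribute only from order $t^2$ on, so $z\mathcal S^D_\tau\Phi(1)=z\Phi(1)+\tau+O(t^2)$. By the string equation, the coefficient of $tz^0$ in $z\mathcal L\mathcal S^X_0(1)$ is
$$\sum_{D\cdot F=1}\sum_jT^{\omega(F)-\kappa}\langle e_j\rangle_F\,i^*e^j .$$
Taking the component in $H^0(D)$ proves part (3).

Finally, apply $z\partial_\alpha$ to (8), use (6), cancel $\mathcal S^D$, and set $\eta=0$ and $z=0$. This gives
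$$\Phi(\alpha*\beta)|_{z=0}=\partial_\alpha\tau*_\tau\Phi(\beta)|_{z=0}.$$
Hence $\varphi(\alpha)=\partial_\alpha\tau$ for $\alpha\in H_X$. Together with part (1) at $z=0$, this proves part (4). ∎
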